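# Quotients and localizations of $A_\infty$-categories without cofibrancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Tanaka proved that the standard models for quotients and localizations of a cofibrant $A_\infty$-category have the expected ∞-categorical universal properties. We prove these properties for all unital $A_\infty$-categories over any commutative ring, in a finer ∞-category that contains theirs as a coreflective subcategory. In their ∞-category the unrestricted statement is false, and we determine when it holds. In particular, we characterize the categories $B$ for which the quotient model is correct in every ambient category. We also compute the unresolved Drinfeld quotient of bounded complexes by acyclic complexes in any abelian category. For finitely generated abelian groups it gives $D^b(\mathbb Q)$.

## 1. Introduction

### Setting

Fix a commutative ring $k$, and write $\otimes=\otimes_k$. Let $\mathbb A$ be the ordinary category of small unital $k$-linear $A_\infty$-categories and unital functors. Units need not be strict.

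A *datum* $(A,\Sigma)$ consists of $A\in\mathbb A$ and either a set $\Sigma=B$ of objects, regarded as a full subcategory, or a set $\Sigma=W$ of closed morphisms of degree 0. Call $\Sigma$ *trivial* if it consists of zero objects, respectively isomorphisms, of $H^0A$. A functor *trivializes* $\Sigma$ if the image of $\Sigma$ is trivial.

The standard model $\eta:A\to L(A,\Sigma)$ is defined as follows.

- $L(A,B)=\mathsf D(A|B)$ is the Lyubashenko–Ovsienko quotient [LO]. For dg categories it is Drinfeld's construction [D], applied without first resolving $A$.
- $L(A,W)=A[W^{-1}]$ is the localization of [GPS]. It is the full subcategory of $\mathsf D(\mathrm{Tw}\,A|B_W)$ on the objects of $A$, where $B_W$ consists of the cones of the elements of $W$.

A second model $\mathsf q(A|B)$ for the quotient is constructed in [LM].

Let $\mathcal N$ be a localizing subcategory of the homotopy category $K(k)$ consisting of acyclic complexes. A functor is an *$\mathcal N$-equivalence* if it is essentially surjective on $H^0$ and its maps on morphism complexes have cones in $\mathcal N$. Let $\mathrm{Cat}^{\mathcal N}$ be the ∞-categorical localization of $\mathbb A$ at these functors. Three cases matter.

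- All acyclic complexes give the quasi-equivalences and the ∞-category $\mathrm{Cat}_{A_\infty}$ of [OT].
- Contractible complexes give the *homotopy equivalences*.
- *Pure acyclic* complexes are those that remain acyclic after tensoring with any $k$-module. They give the *pure equivalences* and an ∞-category $\mathrm{Cat}^{\rm pur}$.

A functor $A\to Q$ is *universal* for $\Sigma$ in $\mathrm{Cat}^{\mathcal N}$ if, for every $E$, the map $\mathrm{Map}(Q,E)\to\mathrm{Map}(A,E)$ is an equivalence onto the components that trivialize $\Sigma$. A datum is *correct* if $\eta$ is universal in $\mathrm{Cat}_{A_\infty}$.

### Known results

Oh and Tanaka [OT] prove that $(A,\Sigma)$ is correct when $A$ is cofibrant, meaning that all its morphism complexes are h-projective. They use Tanaka's computation of mapping spaces out of cofibrant categories [Tan], which builds on [COS].

For dg categories, Drinfeld [D, Theorem 3.4] shows that his construction gives the Verdier quotient if all complexes $A(X,U)$, or all complexes $A(U,X)$, with $X\in A$ and $U\in B$, are h-flat. Universal properties of the dg quotient appear in [D, Theorem 1.6.2] and [Tab]. Together with [OT], this yields correctness under Drinfeld's flatness conditions, which we regard as known.

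Lyubashenko and Manzyuk [LM] prove a universal property for categories of $A_\infty$-functors, with no hypothesis on $A$. Over a field, [LO] and [LM] identify $H^0$ of the quotient of complexes by acyclic complexes with the derived category.

### New results

The first theorem removes every hypothesis on $A$, and recovers the theorems of [OT] as a special case.

**Theorem A.**

1. Suppose $\mathcal N$ is a tensor ideal, for example the contractible or the pure acyclic complexes. Then $\eta$ is universal in $\mathrm{Cat}^{\mathcal N}$ for every datum, and so is $A\to\mathsf q(A|B)$. For $B\ne\emptyset$, both quotient models are pushouts of $0\leftarrow B\to A$.
2. The categories with h-flat morphism complexes span a coreflective subcategory of $\mathrm{Cat}^{\rm pur}$, which maps equivalently onto $\mathrm{Cat}_{A_\infty}$. Mapping spaces out of such a category agree in the two ∞-categories. In particular, (1) implies correctness for all h-flat $A$, and hence for all cofibrant $A$.
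3. If $\eta$ is universal in $\mathrm{Cat}^{\mathcal N}$ for all quotients, or for all localizations, then $\mathcal N$ consists of pure acyclic complexes.

Thus the pure equivalences are the largest class of this kind for which the unconditional theorem holds.

The remaining results concern $\mathrm{Cat}_{A_\infty}$ itself. Correctness is invariant under homotopy equivalence (Lemma 3.1), so in Theorem B we may take $A$ to be dg. For a localization, put $B=B_W$. Objects $X,Y\in A$ define a left dg $B$-module $N_X=\mathrm{Hom}(X,-)$ and a right dg $B$-module $M_Y=\mathrm{Hom}(-,Y)$.

Call a dg $B$-module *tame* if the cone of a semi-free resolution of it is pure acyclic over $k$ at every object. The choice of resolution is irrelevant, since any two are homotopy equivalent.

**Theorem B.**

1. A datum is correct if and only if $M_Y\otimes^{\mathbb L}_BN_X\to\mathrm{Bar}(M_Y,B,N_X)$ is a quasi-isomorphism for all $X,Y\in A$.
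2. This holds if, for each pair $X,Y$, one of $N_X$ and $M_Y$ is tame.
3. Tameness is the weakest possible one-sided hypothesis. If $N$ is not tame, there is an incorrect dg pair $(A,B)$ with $N_X=N$ for one object $X$, and with $N_Z$ representable or zero for every other object $Z$.

Part (1) is essentially Drinfeld's formula [D, §1.3.1], and serves as a tool. The new assertions are (2) and (3). Drinfeld's flatness conditions imply tameness, but the next theorem gives many tame modules that are not h-flat.

**Theorem C.** For $B\in\mathbb A$, the following are equivalent.

1. $(A,B)$ is correct for every $A\in\mathbb A$ containing $B$ as a full subcategory.
2. For every $U\in B$ and $a\in k$, multiplication by $a$ is a quasi-isomorphism from the subcomplex $a\cdot B(U,U)$ to itself.

Over $\mathbb Z$, for example, (2) holds if each $B(U,U)$ is a complex of vector spaces over $\mathbb Q$ or some $\mathbb F_p$. It fails for $B=\mathbb Z$ and for $B=\mathbb Z/p^2$.

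**Theorem D.** Let $\mathcal A$ be a small $k$-linear abelian category. Let $\mathcal S$ be the Serre subcategory generated by the objects $aX$, for $a\in k$ and $X\in\mathcal A$ with $a^2X=0$. Writing $\mathrm{Ac}$ for the acyclic complexes, the natural functor
$$\mathsf D\big(C^b(\mathcal A)\,|\,\mathrm{Ac}\big)\longrightarrow \mathsf D\big(C^b(\mathcal A/\mathcal S)\,|\,\mathrm{Ac}\big)$$
is a quasi-equivalence, and
$$H^0\,\mathsf D\big(C^b(\mathcal A)\,|\,\mathrm{Ac}\big)\simeq D^b(\mathcal A/\mathcal S).$$
The pair $(C^b(\mathcal A),\mathrm{Ac})$ is correct if and only if $\mathcal S=0$.

Take $k=\mathbb Z$. For finitely generated abelian groups, $\mathcal S$ consists of the finite groups, since $\mathbb Z/p\cong p(\mathbb Z/p^2)$. The model therefore gives the bounded derived category of finite-dimensional $\mathbb Q$-vector spaces. For finitely generated $\mathbb Z/4$-modules it gives zero.

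## 2. Preliminaries

### Complexes

We use the following standard lemma throughout.

**Lemma 2.1.** Let $\mathcal T\subset K(k)$ be localizing. Suppose a complex $C$ has an exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ that splits as a filtration of graded modules. If all graded pieces lie in $\mathcal T$, so does $C$. Consequently, a filtered map between complexes with exhaustive split filtrations has its cone in $\mathcal T$ if each of its graded pieces does.

*Proof.* By induction $F_n\in\mathcal T$. The telescope sequence $0\to\bigoplus F_n\to\bigoplus F_n\to C\to0$ splits as a sequence of graded modules, so it gives a triangle in $K(k)$. For maps, apply this to the cone. ∎

Pure acyclic complexes form a tensor ideal, because every complex is a filtered colimit of bounded ones. Call a quasi-isomorphism *pure* if its cone is pure acyclic.

Every quasi-isomorphism between h-flat complexes is pure. Indeed, let $C$ be its cone and let $P\to F$ be a projective resolution of a module. Then $C\otimes F$ is quasi-isomorphic to $C\otimes P$, which is acyclic.

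### Quoted results

Let $[A,E]$ be the set of isomorphism classes of unital $A_\infty$-functors $A\to E$. These are the morphism sets of a category $h\mathbb A$. The following results hold over any commutative ring.

**(F1)** A functor is invertible in $h\mathbb A$ if and only if it is a homotopy equivalence [Ly, §8, especially Theorem 8.8]. Every $A$ admits a homotopy equivalence, the identity on objects, to a dg category [LM, Appendix A].

**(F2)** [LO, §§2, 3, 5] The construction $\mathsf D$ is a functor from pairs $(A,B)$ to $\mathbb A$. The functor $A\to\mathsf D(A|B)$ is natural and is the identity on objects. The complex $\mathsf D(A|B)(X,Y)$ has an exhaustive split filtration with graded pieces
$$\bigoplus_{U_1,\dots,U_n\in B}A(U_n,Y)\otimes A(U_{n-1},U_n)\otimes\cdots\otimes A(X,U_1)[n],\qquad n\geq0.$$
A functor $f$ of pairs preserves this filtration and acts on these pieces by $f_1^{\otimes(n+1)}$.

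**(F3)** [LM, Theorems 1.3 and 7.4] For $Q=\mathsf q(A|B)$ or $\mathsf D(A|B)$, restriction identifies $[Q,E]$ with the classes in $[A,E]$ that trivialize $B$.

**(F4)** [BLM, Chapters 10–13] The construction $\mathrm{Tw}$ is an endofunctor of $\mathbb A$ that descends to $h\mathbb A$. There is a natural full embedding $A\to\mathrm{Tw}\,A$, and it induces bijections $[\mathrm{Tw}\,A,\mathrm{Tw}\,E]\cong[A,\mathrm{Tw}\,E]$. The category $H^0\mathrm{Tw}\,A$ is triangulated and generated by $A$. Every functor $\mathrm{Tw}\,A\to\mathrm{Tw}\,E$ is exact on $H^0$.

Since $\mathrm{Tw}f$ sends $\mathrm{Cone}(w)$ to $\mathrm{Cone}(f_1w)$, the model $L$ is functorial in the datum, and $\eta$ is natural, in both cases.

We also need two facts about ∞-categories.

**(F5)** Let $\mathcal P\to\mathcal C[w^{-1}]$ be a cocartesian fibration. Then $\mathcal P$ is the localization of its pullback to $\mathcal C$ at the cocartesian lifts of $w$ [Ker, Tag 038W]; see also [H, §2].

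**(F6)** Let $T$ be an endofunctor and $\eta:\mathrm{id}\to T$ a transformation such that $T\eta$ and $\eta T$ are equivalences. Then $\eta$ exhibits $T$ as a reflection onto its essential image [HTT, Proposition 5.2.7.4].

Finally, $H^*$ is a functor from $\mathbb A$ to graded categories and isomorphism classes of functors. It inverts exactly the quasi-equivalences. Hence it makes sense for a morphism of $\mathrm{Cat}^{\mathcal N}$ to trivialize $\Sigma$, and a functor that becomes invertible in $\mathrm{Cat}^{\mathcal N}$ is a quasi-equivalence.

### The universal property up to isomorphism

Call $g:A\to Q$ *weakly universal* for $\Sigma$ if, for all $E$, it identifies $[Q,E]$ with the classes in $[A,E]$ that trivialize $\Sigma$.

**Lemma 2.2.** The functor $\eta$ is weakly universal for every datum. Moreover, the following functors are homotopy equivalences:

(a) $L(A,\Sigma)\to L(A,\Sigma')$, if $\Sigma\subset\Sigma'$ are trivialized by the same functors;

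(b) $\eta$, if $\Sigma$ is trivial;

(c) $L(g):L(A,\Sigma)\to L(Q,\Sigma')$, if $g:A\to Q$ is weakly universal and $\Sigma'\supset g\Sigma$ is trivial.

*Proof.* For quotients, weak universality is (F3). For localizations we adapt the argument of [OT, §5].

Put $Q=\mathsf D(\mathrm{Tw}\,A|B_W)$ and $L=A[W^{-1}]$. The functor $\mathrm{Tw}\,L\to\mathrm{Tw}\,Q$ is a full embedding. Its essential image on $H^0$ is triangulated and contains the objects of $A$. Since $\mathrm{Tw}\,A\to\mathrm{Tw}\,Q$ is exact, that image contains every object of $Q$, and hence everything. Thus $\mathrm{Tw}\,L\to\mathrm{Tw}\,Q$ is a homotopy equivalence.

By (F1), (F3) and (F4), restriction along $\eta$ factors as
$$[L,\mathrm{Tw}\,E]\cong[Q,\mathrm{Tw}\,E]\hookrightarrow[\mathrm{Tw}\,A,\mathrm{Tw}\,E]\cong[A,\mathrm{Tw}\,E].$$
Its image consists of the functors that invert $W$, because an exact functor kills $\mathrm{Cone}(w)$ exactly when it inverts $w$.

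For any $C$, (F1) identifies $[C,E]$ with the classes in $[C,\mathrm{Tw}\,E]$ that send all objects into the essential image of $E$. Since $\eta$ is bijective on objects, weak universality follows.

Each functor in (a)–(c) is a functor under $A$ between the targets of two weakly universal functors; for (c) this uses (b). It is therefore invertible in $h\mathbb A$ by Yoneda's lemma. ∎

### Bar constructions

For a dg category $B$, a right dg module $M$ and a left dg module $N$, put
$$\mathrm{Bar}(M,B,N)=\bigoplus_{n\ge0}\ \bigoplus_{U_0,\dots,U_n}M(U_n)\otimes B(U_{n-1},U_n)\otimes\cdots\otimes B(U_0,U_1)\otimes N(U_0)[n],$$
with the usual differential. For a dg datum, the definitions give
$$L(A,\Sigma)(X,Y)=\mathrm{Cone}\big(\mathrm{Bar}(M_Y,B,N_X)\to A(X,Y)\big).\tag{1}$$
Inserting an identity morphism shows that the augmentations
$$\mathrm{Bar}(M,B,B(U,-))\to M(U),\qquad \mathrm{Bar}(B(-,U),B,N)\to N(U)\tag{2}$$
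are chain homotopy equivalences.

By Lemma 2.1, $\mathrm{Bar}(M,B,P)\to M\otimes_BP$ is a homotopy equivalence for semi-free $P$. The map in Theorem B(1) is thus induced by a semi-free resolution $P\to N_X$. The same lemma shows that $\mathrm{Bar}$ preserves objectwise pure quasi-isomorphisms in either module variable.

### Two test categories

Given $B,M,N$ as above, define a dg category $A(M,N)$ by adjoining objects $X,Y$ to $B$. Put
$$\mathrm{Hom}(X,U)=N(U),\qquad \mathrm{Hom}(U,Y)=M(U),\qquad \mathrm{End}(X)=\mathrm{End}(Y)=k.$$
All other new morphism complexes, including $\mathrm{Hom}(X,Y)$, are zero. When $B=k$, (1) gives
$$\mathsf D(A(M,N)|k)(X,Y)\simeq M\otimes N[1].\tag{3}$$

For complexes $M,N$, define $A^{\rm loc}(M,N)$ to have objects $X,Y,U,V$, each with endomorphisms $k$. Its other nonzero morphism complexes are
$$\mathrm{Hom}(X,V)=N,\qquad \mathrm{Hom}(U,V)=kw,\qquad \mathrm{Hom}(U,Y)=M,$$
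with $w$ in degree 0. For $Z=\mathrm{Cone}(w)$ we have $\mathrm{Hom}(X,Z)=N$ and $\mathrm{Hom}(Z,Y)=M[-1]$. The unit $k\to\mathrm{End}(Z)$ is a homotopy equivalence. By (1) and Lemma 2.1,
$$A^{\rm loc}(M,N)[w^{-1}](X,Y)\simeq M\otimes N.\tag{4}$$

## 3. Proof of Theorem A

We avoid computing mapping spaces, and show instead that $L$ induces a reflection on an ∞-category of data. Two closed morphisms are called isomorphic if they are isomorphic in the arrow category of $H^0A$.

**Lemma 3.1.** Let $\mathcal N$ be a tensor ideal and $f:A\to A'$ an $\mathcal N$-equivalence. Suppose that $f\Sigma\subset\Sigma'$ and that every element of $\Sigma'$ is isomorphic to one of $f\Sigma$. Then $L(A,\Sigma)\to L(A',\Sigma')$ is an $\mathcal N$-equivalence. Also, if $A$ is h-flat, so is $L(A,\Sigma)$.

*Proof.* Choose representatives $\Sigma_0\subset\Sigma$ for its isomorphism classes. Since $H^0f$ is an equivalence, $f$ is injective on $\Sigma_0$. By Lemma 2.2(a), we may replace $\Sigma,\Sigma'$ by $\Sigma_0,f\Sigma_0$.

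Morphism complexes of $\mathrm{Tw}\,A$ have finite split filtrations by shifts of morphism complexes of $A$, and $\mathrm{Tw}f$ acts on the pieces by $f_1$. So its maps on morphism complexes also have cones in $\mathcal N$.

In both cases, the map on each graded piece in (F2) is now a direct sum of tensor products of maps with cones in $\mathcal N$. Its cone lies in $\mathcal N$ because $\mathcal N$ is a localizing tensor ideal. Lemma 2.1 applies, and essential surjectivity is clear.

The same filtrations prove the last assertion, since h-flat complexes form a localizing subcategory closed under tensor products. ∎

### Part (1)

Let $S(A)$ be the set of isomorphism classes of objects, respectively arrows, of $H^0A$. The functor sending $A$ to the poset of subsets of $S(A)$ inverts $\mathcal N$-equivalences. It therefore classifies a cocartesian fibration $\mathcal P\to\mathrm{Cat}^{\mathcal N}$.

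Objects of $\mathcal P$ are pairs $(A,\sigma)$ with $\sigma\subset S(A)$. Because the fibres are posets,
$$\mathrm{Map}_{\mathcal P}\big((A,\sigma),(E,\tau)\big)\subset\mathrm{Map}(A,E)\tag{5}$$
is the union of the components of those $f$ with $f\sigma\subset\tau$.

The pullback of $\mathcal P$ to $\mathbb A$ is the ordinary category $\mathbb A^+$ of data $(A,\Sigma)$ with $\Sigma$ closed under isomorphism. By (F5), $\mathcal P$ is the localization of $\mathbb A^+$ at the cocartesian lifts of $\mathcal N$-equivalences.

Define $T:\mathbb A^+\to\mathbb A^+$ by
$$T(A,\Sigma)=\big(L(A,\Sigma),\overline{\eta\Sigma}\big),$$
where the bar denotes closure under isomorphism. By Lemma 3.1 and naturality of $\eta$, the functor $T$ preserves the cocartesian lifts of $\mathcal N$-equivalences. So $T$ and $\eta:\mathrm{id}\to T$ descend to $\mathcal P$.

By Lemma 2.2(b) and (c), $\eta T$ and $T\eta$ are cocartesian lifts of homotopy equivalences. By (F6), $T$ is a reflection of $\mathcal P$.

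Given $E$, let $\tau$ be the set of all trivial classes in $S(E)$. By Lemma 2.2(b), $(E,\tau)$ lies in the essential image of $T$. Hence
$$\mathrm{Map}_{\mathcal P}\big(T(A,\Sigma),(E,\tau)\big)\xrightarrow{\ \simeq\ }\mathrm{Map}_{\mathcal P}\big((A,\Sigma),(E,\tau)\big).$$
By (5), the source is all of $\mathrm{Map}(L(A,\Sigma),E)$, and the target consists of the components that trivialize $\Sigma$. Thus $\eta$ is universal. Lemma 2.2(a) removes the assumption that $\Sigma$ is closed under isomorphism.

Now let $g:A\to Q$ be any weakly universal functor, for example $A\to\mathsf q(A|B)$. We have $L(g)\circ\eta_A=\eta_Q\circ g$, where $L(g)$ and $\eta_Q$ are homotopy equivalences. So $g$ is universal exactly when $\eta_A$ is. This holds for every $\mathcal N$, so all our results on correctness also apply to $\mathsf q$.

Finally, suppose $B\neq\emptyset$. All objects of $\mathsf D(B|B)$ are zero, so $\mathsf D(B|B)\to0$ is a homotopy equivalence. By universality for $(B,B)$ and for $(A,B)$, every functor $\mathrm{Map}(-,E)$ takes the square
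$$\begin{array}{ccc}B&\to&A\\ \downarrow&&\downarrow\\ \mathsf D(B|B)&\to&\mathsf D(A|B)\end{array}$$
to a pullback. The square is therefore a pushout.

### Part (2)

We first construct a functorial resolution, using the bar–cobar construction as in [COS]. Let $\Omega(A)$ be the non-unital cobar construction on the reduced bar construction of $A$. This takes $A_\infty$-functors to non-unital dg functors, and there is a natural $A_\infty$-functor $\gamma:A\to\Omega(A)$.

Filter the morphism complexes of $\Omega(A)$ by the number $n$ of tensor factors from $A$. The piece $n=1$ is $A$, included by $\gamma_1$. For $n\ge2$, the graded piece is, up to shift, the complex of composable $n$-fold tensors, tensored with $(k\xrightarrow{1}k)^{\otimes(n-1)}$. It is contractible. So $\gamma_1$ is a homotopy equivalence by Lemma 2.1. Since $\gamma_1$ respects composition up to homotopy, it takes units to units. Thus $\Omega(A)\in\mathbb A$.

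Let $\rho:\Phi(A)\to\Omega(A)$ be the functorial semi-free resolution given by the small object argument, among non-unital dg categories with the same objects. Its morphism complexes are h-projective.

Choose a cocycle $e$ in $\Phi(A)$ lifting a unit class. Left and right multiplication by $e$ are quasi-isomorphisms of h-projective complexes, hence homotopy equivalences. They are also idempotent up to homotopy, so they are homotopic to the identity. Thus $\Phi$ is an endofunctor of $\mathbb A$, and it takes quasi-equivalences to homotopy equivalences.

On $\mathrm{Cat}^{\rm pur}$ we obtain a transformation $\epsilon=\gamma^{-1}\rho:\Phi\to\mathrm{id}$, and $\Phi\epsilon$ is an equivalence. If $A$ is h-flat, then $\rho$ is given by quasi-isomorphisms between h-flat complexes, so $\epsilon_A$ is an equivalence. In particular $\epsilon\Phi$ is an equivalence. By the dual of (F6), $\Phi$ is a coreflection onto the full subcategory $\mathcal F$ of objects equivalent to h-flat categories.

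Moreover, $\Phi$ descends to a functor $\mathrm{Cat}_{A_\infty}\to\mathcal F$. The zigzag $\gamma^{-1}\rho$ shows that it is inverse to the projection $\mathcal F\to\mathrm{Cat}_{A_\infty}$. For h-flat $A$ and any $E$, we get
$$\mathrm{Map}_{\rm pur}(A,E)\simeq\mathrm{Map}_{\rm pur}(A,\Phi E)\simeq\mathrm{Map}_{\mathrm{Cat}_{A_\infty}}(A,E),$$
and the composite is induced by the projection. By Lemma 3.1 this also applies to $L(A,\Sigma)$. Part (1) now shows that $(A,\Sigma)$ is correct.

### Part (3)

Let $N\in\mathcal N$ and let $F$ be a $k$-module. With $B=k$, the inclusion $A(F,0)\to A(F,N)$ is an $\mathcal N$-equivalence. If both quotient models are universal, the induced functor between them is invertible in $\mathrm{Cat}^{\mathcal N}$, hence a quasi-equivalence. By (3), $F\otimes N$ is acyclic. For localizations, use $A^{\rm loc}$ and (4). ∎

## 4. Proof of Theorem B

**(1)** Choose a dg functor $A'\to A$ with $A'$ h-flat that is the identity on objects and a surjective quasi-isomorphism on morphism complexes [D, Lemma B.5]. Lift $\Sigma$ to a set $\Sigma'$ mapping bijectively onto it. The datum $(A',\Sigma')$ is correct by Theorem A. By naturality of $\eta$,
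$$(A,\Sigma)\text{ is correct}\iff L(A',\Sigma')\to L(A,\Sigma)\text{ is a quasi-equivalence}.\tag{6}$$

Fix $X,Y$ and write $M=M_Y$, $N=N_X$. Use primes for the corresponding objects attached to $A'$. By formula (1), the right side of (6) says that
$$\beta:\mathrm{Bar}(M',B',N')\to\mathrm{Bar}(M,B,N)$$
is a quasi-isomorphism for all $X,Y$.

Choose a semi-free resolution $P'\to N'$ and put $P=B\otimes_{B'}P'$. The semi-free filtration shows that $P'\to P$ is a quasi-isomorphism. So $P\to N$ is a semi-free resolution. Consider the commutative square
$$\begin{array}{ccc}\mathrm{Bar}(M',B',P')&\to&\mathrm{Bar}(M,B,P)\\ \downarrow&&\downarrow\\ \mathrm{Bar}(M',B',N')&\xrightarrow{\beta}&\mathrm{Bar}(M,B,N).\end{array}$$
The left map is a quasi-isomorphism because $M'$ and $B'$ are h-flat over $k$. The top map is equivalent to $M'\otimes_{B'}P'\to M\otimes_{B'}P'$, which is a quasi-isomorphism because $P'$ is semi-free. Hence $\beta$ is a quasi-isomorphism exactly when the right map is. This proves (1).

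Since $\beta$ is symmetric in the two modules, one may equally resolve $M$.

**(2)** If $N$ is tame, then $P\to N$ is pure, so the right map is a quasi-isomorphism. The case of $M$ is symmetric.

**(3)** Let $C=\mathrm{Cone}(P\to N)$. Choose $U\in B$ and a $k$-module $F$ such that $F\otimes C(U)$ is not acyclic. Put $M=F\otimes B(-,U)$. By the equivalences (2),
$$\mathrm{Bar}(M,B,C)\simeq F\otimes C(U).$$
So $(A(M,N),B)$ violates the criterion in part (1). Its modules $N_Z$ are as stated. ∎

**Example.** Suppose $B$ is linear over a commutative $k$-algebra $k'$, and all $B(U,V)$ and $N(U)$ are h-flat over $k'$. Then $P\to N$ is pure over $k'$, hence over $k$, so $N$ is tame. Drinfeld's condition is the case $k'=k$.

## 5. Proof of Theorem C

Call a complex $C$ *regular* if $a:aC\to aC$ is a quasi-isomorphism for every $a\in k$. This property is invariant under chain homotopy equivalence, since chain maps and homotopies restrict to $aC$.

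**Proposition 5.1.** Let $B$ be a dg category. Every acyclic left dg $B$-module is objectwise pure acyclic if and only if every $B(U,U)$ is regular.

*Proof.* Suppose first that acyclic modules are pure acyclic. Let $N$ be any dg module and $a\in k$. Write $N_a$ for the kernel of $a$ on $N$. There are quasi-isomorphisms of dg modules
$$\mathrm{Cone}(N_a\to N)\longrightarrow aN\longrightarrow\mathrm{Cone}(N\to N/aN)[-1].\tag{7}$$
By hypothesis, both remain quasi-isomorphisms modulo $a$. Their composite is multiplication by $a$ on the summand $N$ and zero elsewhere, so it vanishes modulo $a$. Therefore $aN/a^2N$ is acyclic.

This is the cokernel of $a:aN\to aN$. Applying the same conclusion to $N_{a^2}$ shows that the kernel $aN_{a^2}$ is also acyclic. So all values of $N$ are regular. Now take $N=B(U,-)$.

Conversely, suppose $R=B(U,U)$ is regular. It suffices to show that acyclic dg $R$-modules are pure acyclic.

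Fix $a\in k$. Regularity, applied to the class of $a\cdot1$ in $H^0(aR)$, gives $x\in R^0$ and $y\in R^{-1}$ with
$$a=a^2x+a\,dy,\qquad a\,dx=0.$$
For any dg $R$-module $C$, the element $x$ acts on $aC$ as a chain map, and $y$ gives a homotopy from $ax$ to the identity. So $a$ acts invertibly on $H(aC)$. Since $a$ kills $H(C/aC)$, the connecting maps in the long exact sequence vanish. We obtain an exact sequence
$$0\to H(aC)\to H(C)\to H(C/aC)\to0.\tag{8}$$

Now let $C$ be acyclic. By (8) and induction, $C/IC$ is acyclic for every finitely generated ideal $I\subset k$. By filtered colimits this holds for every ideal. Localizing, $C\otimes\kappa(\mathfrak p)$ is acyclic for the residue field of every prime $\mathfrak p$.

Let $F$ be a $k$-module and $G=C\otimes F$. Then
$$G\otimes\kappa(\mathfrak p)=(C\otimes\kappa(\mathfrak p))\otimes_{\kappa(\mathfrak p)}(F\otimes\kappa(\mathfrak p))$$
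is acyclic for every $\mathfrak p$.

Suppose $0\ne z\in H(G)$. Cohomology commutes with filtered colimits, so Zorn's lemma gives an ideal $I$ maximal among those for which the image $\bar z\in H(G/IG)$ is nonzero. Put $\bar G=G/IG$, which is again a dg $R$-module.

For $a\notin I$, maximality shows that $\bar z$ vanishes in $H(\bar G/a\bar G)$. By (8), $\bar z$ lies in the submodule $H(a\bar G)$, on which $a$ is injective. In particular $a\bar z\ne0$.

If also $b\notin I$, then $b\bar z$ is a nonzero element of $H(a\bar G)$, so $ab\bar z\neq0$. Thus $I$ is prime and equals the annihilator of $\bar z$. Hence $\bar z$ is nonzero in $H(\bar G)_I=H(G\otimes\kappa(I))=0$, a contradiction. ∎

*Proof of Theorem C.* Assume (2), and let $A\supset B$. Replace $A$ by a homotopy equivalent dg category. This preserves (2), and does not affect correctness by Lemma 3.1. By Proposition 5.1, every left dg $B$-module is tame. Theorem B gives (1).

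Suppose (2) fails. Choose a homotopy equivalence $f:B\to B_1$ to a dg category with the same objects. By Proposition 5.1, some acyclic $B_1$-module $N$ is not pure acyclic, so it is not tame. Theorem B(3) gives an incorrect pair $(A(M,N),B_1)$.

Adjoin $X,Y$ to $B$ by the same recipe, using the $A_\infty$-modules $f^*M$ and $f^*N$. This gives a unital $A_\infty$-category $A\supset B$. The functor $f$ extends, by the identity on the new morphism complexes, to a homotopy equivalence $A\to A(M,N)$. By Lemma 3.1, $(A,B)$ is incorrect. ∎

**Corollary 5.2.**

1. Every datum over $k$ is correct if and only if $k$ is von Neumann regular.
2. Let $k$ be Noetherian. Every datum with degreewise free morphism complexes is correct if and only if $k$ is a regular ring.

*Proof.* (1) Over a von Neumann regular ring all complexes are h-flat. Conversely, Theorem C for $B=k$ gives $ak=a^2k$ for all $a$.

(2) Over a regular ring every complex of flat modules is h-flat. To see this, localize to finite global dimension. The cone of a semi-free resolution is then an acyclic complex of flat modules with flat cycles, so it is pure acyclic. Theorem A(2) applies.

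Conversely, suppose $k_{\mathfrak m}$ is not regular for a maximal ideal $\mathfrak m$. Let $P\to k/\mathfrak m$ be a resolution by finitely generated free modules, and put $M=N=\mathrm{Hom}(P,k)$.

The object $\mathrm{RHom}(k/\mathfrak m,k)$ is nonzero and is represented by a complex of $k/\mathfrak m$-vector spaces. So $M$ has a shift of $k/\mathfrak m$ as a summand in $D(k)$. Since $\mathrm{Tor}_i(k/\mathfrak m,k/\mathfrak m)\ne0$ for all $i\ge 0$, the cohomology of $M\otimes^{\mathbb L}N$ is unbounded below. But $M\otimes N$ lies in nonnegative degrees. By Theorem B(1), $(A(M,N),k)$ is incorrect. ∎

## 6. Proof of Theorem D

Put $A=C^b(\mathcal A)$ and $Q=\mathsf D(A|\mathrm{Ac})$. Let $B\subset A$ consist of the complexes with cohomology in $\mathcal S$.

Let $\bar A$ be the dg category with the objects of $A$ and with morphism complexes computed in $C^b(\mathcal A/\mathcal S)$. Let $\bar B\subset\bar A$ be the full subcategory on the objects of $B$. The functor in the theorem factors as
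$$Q\to\mathsf D(A|B)\to\mathsf D(\bar A|\bar B)\to\mathsf D\big(C^b(\mathcal A/\mathcal S)|\mathrm{Ac}\big).\tag{9}$$

**Step 1: the first arrow is a homotopy equivalence.** Fix $a\in k$ and $X\in\mathcal A$. As in (7), there are quasi-isomorphisms
$$[\ker a\to X]\longrightarrow aX\longrightarrow[X\to X/aX],$$
with both copies of $X$ in degree 0. Their composite is $a\cdot h$, where $h$ is the graded map given by the identity of $X$ in degree 0. The map $h$ need not be closed.

The dg functor $A\to Q\otimes k/(a)$ kills acyclic complexes, so it inverts quasi-isomorphisms on $H^0$. It also sends $a\cdot h$ to zero. Hence $T=aX$ is a zero object of $H^0(Q\otimes k/(a))$.

If $a^2X=0$, then $a\cdot\mathrm{id}_T=0$, so $a$ annihilates the algebra $Q(T,T)$. Thus $Q(T,T)=Q(T,T)\otimes k/(a)$, and $T$ is already zero in $H^0Q$.

The class of such objects $T$ is closed under subobjects and quotients. Indeed, for $T'\subset aX$ we have $T'=a(a^{-1}T')$ and $aX/T'=a(X/T')$. Therefore every object of $\mathcal S$ is a finite iterated extension of such objects.

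The exact functor $H^0A\to H^0\mathrm{Tw}\,Q$ factors through $D^b(\mathcal A)$. It therefore kills $\mathcal S$, and hence all of $B$. By weak universality, every functor that trivializes $\mathrm{Ac}$ trivializes $B$. Lemma 2.2(a) applies.

**Step 2: every left dg $\bar B$-module is tame.** For $X\in\mathcal A$, the kernel and cokernel of $a:aX\to aX$ are $a(\ker a^2)$ and $a(X/a^2X)$. Both lie in $\mathcal S$. So in $\mathcal A/\mathcal S$ the composite
$$x:\ X\xrightarrow{a}aX\xrightarrow{a^{-2}}aX\hookrightarrow X$$
is a natural endomorphism satisfying $a^2x=a$. Composition with $x$ is inverse to $a$ on $a\bar B(U,U)$. Proposition 5.1 applies, and $(\bar A,\bar B)$ is correct by Theorem C.

**Step 3: fractions.** For $X\in A$, let $I_X$ be the category of chain maps $s:X'\to X$ that become isomorphisms of complexes over $\mathcal A/\mathcal S$. It has finite limits, so it is cofiltered. We claim that $(s,f)\mapsto fs^{-1}$ is an isomorphism of complexes
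$$\operatorname*{colim}_{I_X^{\rm op}}A(X',Y)\cong\bar A(X,Y).\tag{10}$$

For injectivity, suppose a homogeneous map $f:X'\to Y$ vanishes modulo $\mathcal S$. Then $\ker f\cap\ker(fd)$ is a subcomplex on which $f$ vanishes, and its inclusion is invertible modulo $\mathcal S$.

For surjectivity, apply the calculus of fractions for $\mathcal A/\mathcal S$ in each degree. A homogeneous element of $\bar A(X,Y)$ has the form $ft^{-1}$, where $t:Z\to X$ is a degree 0 map of bounded graded objects that is invertible modulo $\mathcal S$. Put
$$X'^n=\{(z,z')\in Z^n\oplus Z^{n+1}:dtz=tz'\},\qquad d(z,z')=(z',0),\qquad s(z,z')=tz,$$
where the first formula denotes a fibre product. Then $s\in I_X$ and $ft^{-1}=(f\,\mathrm{pr}_1)s^{-1}$. This proves (10).

**Step 4: the second arrow is a quasi-equivalence.** Fix $X,Y$. Put $M=A(-,Y)|_B$, $\bar M=\bar A(-,Y)|_{\bar B}$ and $\bar N=\bar A(X,-)|_{\bar B}$.

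Each $s\in I_X$ has its cone in $B$, so it is invertible in $H^0\mathsf D(A|B)$. By (1) and (10), we get a quasi-isomorphism
$$\mathsf D(A|B)(X,Y)\to\operatorname*{colim}_{I_X^{\rm op}}\mathsf D(A|B)(X',Y)=\mathrm{Cone}\big(\mathrm{Bar}(M,B,\bar N)\to\bar A(X,Y)\big).$$
It therefore suffices to show that
$$\theta_N:\mathrm{Bar}(M,B,N)\to\mathrm{Bar}(\bar M,\bar B,N)$$
is a quasi-isomorphism for every left dg $\bar B$-module $N$.

First let $N=\bar B(U,-)$. By (10), its restriction to $B$ is the filtered colimit of the modules $B(U',-)$ over $I_U^{\rm op}$; each such $U'$ lies in $B$. Both sides of $\theta_N$ map compatibly to $\bar A(U,Y)$ by composition. These two maps are quasi-isomorphisms by (2) and (10). Hence so is $\theta_N$.

Lemma 2.1 extends this to semi-free $N$. By Step 2, every $N$ receives a pure quasi-isomorphism from a semi-free module. Both bar constructions preserve pure quasi-isomorphisms, so the claim follows.

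**Step 5: conclusion.** The functor $\bar A\to C^b(\mathcal A/\mathcal S)$ is an isomorphism on morphism complexes. Its essential image on $H^0$ contains all shifts of objects of $\mathcal A/\mathcal S$. That image is closed under cones, because by (10) every closed morphism has the form $fs^{-1}$ with $f$ closed. So the functor is a homotopy equivalence, under which $\bar B$ corresponds to the acyclic complexes. By Lemma 3.1, the third arrow in (9) is a homotopy equivalence.

For a correct pair of pretriangulated dg categories, $H^0$ of the model is the Verdier quotient. This follows from (6) and Drinfeld's theorem for h-flat pairs [D, Theorem 3.4]. By Step 2 we conclude that $H^0Q\simeq D^b(\mathcal A/\mathcal S)$.

If $\mathcal S=0$, Step 2 says that $(A,\mathrm{Ac})$ is correct. Conversely, if it is correct, then $D^b(\mathcal A)\to H^0Q$ is an equivalence. This functor kills $\mathcal S$ by Step 1, so $\mathcal S=0$. ∎
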